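# A short proof of pathwise well-posedness for the stochastic heat equation on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao, Li and Oh proved that the multiplicative stochastic heat equation on the circle is pathwise globally well-posed as a convolution Young or rough equation. Their proof rests on the random tensor estimate. We give a short, self-contained proof of both of their theorems that uses only scalar stochastic integrals. We bound the moments of the kernel of each driver pointwise by the heat kernel, and Jensen's inequality turns this into an operator-norm bound. The same argument covers space-time white noise.

## 1. Introduction

### 1.1. Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ carry normalised Lebesgue measure. Put $e_n(x)=e^{inx}$ and $S_t=e^{t(\partial_x^2-1)}$. We study
$$
\partial_tu+(1-\partial_x^2)u=u\,\phi\,\partial_tW,\qquad u|_{t=0}=u_0,\qquad \phi W=\sum_{n\in\mathbb Z}\phi_nB_ne_n. \tag{1}
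$$
The $B_n$ are standard complex fractional Brownian motions of Hurst index $\beta\in[\frac12,1)$, independent apart from the constraint $B_{-n}=\overline{B_n}$. As throughout [15], $\phi$ is a Fourier multiplier. Thus $\phi\in\mathrm{HS}(L^2;H^\sigma)$ means $\sum_n\langle n\rangle^{2\sigma}|\phi_n|^2<\infty$.

We treat three cases together. Each has an expansion order $m$ and an exponent $\kappa>\frac1{m+1}$.

| Case | Hurst index | Assumption on $\phi$ | $m$ | $\kappa$ |
|---|---|---|---|---|
| (Y) Young | $\beta>\frac12$ | $\phi\in\mathrm{HS}(L^2;H^\sigma)$, $\ 1-2\beta<\sigma\le0$ | $1$ | $\beta+\frac\sigma2$ |
| (R) rough | $\beta=\frac12$ | $\phi\in\mathrm{HS}(L^2;H^\sigma)$, $\ -\frac12<\sigma\le0$ | $3$ | $\beta+\frac\sigma2$ |
| (W) white | $\beta=\frac12$ | $(\phi_n)$ bounded | $4$ | $\frac14$ |

The restriction $\sigma\le0$ costs nothing, since the assumption with $\sigma>0$ implies the one with $\sigma=0$.

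The *drivers* of [9, 15] are the operators
$$
X^0_{t,r}=S_{t-r},\qquad X^k_{t,r}f=\int_r^tS_{t-v}\big[(X^{k-1}_{v,r}f)\,\phi\,dW_v\big]\quad(1\le k\le m). \tag{2}
$$
This is a Wiener integral in case (Y) and an Itô integral otherwise.

In [9, 15], equation (1) means $u_t=S_tu_0+\mathcal I_t$, where $\mathcal I$ is the convolution Young or rough integral of $u$. In the rough case, the Gubinelli derivatives of a solution equal $u$ itself. By its construction [15, §§4.1, 5.1], this integral satisfies $\mathcal I_0=0$ and
$$
\mathcal I_t-S_{t-r}\mathcal I_r=\sum_{k=1}^mX^k_{t,r}u_r+O\big((t-r)^\theta\big)\quad\text{in }H^s,\text{ for some }\theta>1 .
$$
These properties determine $\mathcal I$: by telescoping, $\mathcal I_t$ is the limit of the Riemann sums $\sum_{[a,b]}\sum_{k=1}^mS_{t-b}X^k_{b,a}u_a$ over partitions of $[0,t]$. The equation $u_t=S_tu_0+\mathcal I_t$ is therefore equivalent to
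$$
\Big\|u_t-\sum_{k=0}^mX^k_{t,r}u_r\Big\|_{H^s}\le C(t-r)^\theta\quad(0\le r\le t\le T),\quad\text{for some }C\text{ and some }\theta>1. \tag{3}
$$
We call any map $u:[0,T]\to H^s$ that starts at $u_0$ and satisfies (3) a *solution*. We impose no further regularity, so our uniqueness statement includes that of [15].

### 1.2. The theorem

**Theorem.** *In any of the three cases, let $s>0$ and $\gamma>\frac1{m+1}$ satisfy $\gamma+\frac s2<\kappa$. The drivers have versions such that, on one event of probability one, the following holds for every $T>0$, with $C=C(\omega,T)<\infty$.*

*(a) For $1\le k\le m$, the map $(t,r)\mapsto X^k_{t,r}\in\mathcal L(H^s)$ is continuous. For $0\le r\le v\le t\le T$, it satisfies the bound $\|X^k_{t,r}\|_{\mathcal L(H^s)}\le C(t-r)^{k\gamma}$ and Chen's relation*
$$
X^k_{t,r}=\sum_{j=0}^kX^{k-j}_{t,v}X^j_{v,r}. \tag{4}
$$

*(b) For every $u_0\in H^s$ there is a unique solution on $[0,T]$. It has the form $u_t=U_{t,0}u_0$ with $\|U_{t,0}\|_{\mathcal L(H^s)}\le C$. It lies in $C([0,T];H^s)$, and*
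$$
\Big\|u_t-\sum_{k=0}^jX^k_{t,r}u_r\Big\|_{H^s}\le C(t-r)^{(j+1)\gamma}\|u_0\|_{H^s}\qquad(0\le j\le m). \tag{5}
$$

*(c) Uniformly in $t\le T$, the operator $U_{t,0}$ is a locally Lipschitz function of the drivers, measured in the Hölder norms of (a).*

Such $s$ and $\gamma$ exist because $\kappa>\frac1{m+1}$, and they do not depend on $\phi$. The bounds (5) place $u$ in the Hölder and controlled-path spaces used in [15]. Hence **cases (Y) and (R) give Theorems 1.1 and 1.3 of [15]**, with the same drivers, the same order of expansion and the same notion of solution. The "small $s>0$" of those theorems can be any $s\in(0,\sigma+2\beta-1)$ in case (Y), and any $s\in(0,\sigma+\frac12)$ in case (R).

### 1.3. Previous work and what is new

Gubinelli and Tindel [9] introduced this framework and estimated the drivers in Hilbert–Schmidt norm. For $\phi=\langle\partial_x\rangle^{-\nu}$ they needed $\nu>3-4\beta$ in the Young case and $\nu>\frac13$ in the rough case.

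Shao, Li and Oh [15] reached the ranges (Y) and (R), and theirs is the only proof we know of. It imports a stochastic-integral version of the random tensor estimate of Deng, Nahmod and Yue [5]. The estimate of [5] is proved by a high-moment method, or, as Kaneshiro showed [12], by decoupling and the non-commutative Khintchine inequality. In [15] the estimate is applied to each of the three drivers after a frequency decomposition with up to seven dyadic parameters. The proof then uses a frequency case analysis, Garsia–Rodemich–Rumsey inequalities, the convolution sewing lemma and a contraction on controlled paths.

This paper makes two contributions.

1. **An elementary proof.** One scalar calculation (Section 2) bounds all the drivers in both regimes. It needs no random tensor or random matrix inequality and no frequency decomposition. The only result from stochastic analysis that the proof quotes is the scalar Burkholder–Davis–Gundy inequality.
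2. **Space-time white noise.** Case (W) includes $\phi=\mathrm{Id}$. Remark 1.4 of [15] argues that one-parameter rough paths cannot treat this noise. For the linear equation (1), one more driver turns out to suffice. Pathwise constructions for white noise are known by other methods [1, 10, 11]. The new point is that it fits the framework of [9].

Several ideas are borrowed. Dividing a chaos kernel by the heat kernel is standard for directed polymers [1, 2]. Section 3 combines the usual Kolmogorov argument for rough paths [7] with the exchange of time regularity for space regularity used in [9]. Formulation (3) follows Davie [4]. Lemma 4 is a form of the non-commutative sewing lemma [6] (see also [3, 8]), proved by the point-removal argument of Young and Lyons [13, 14]. We prove all of these steps in full.

### 1.4. Notation

It suffices to treat one fixed $T$ that is a power of $2$. We write $h=t-r$. In Sections 2 and 3, $\|\cdot\|$ is the operator norm on $L^2$. Implicit constants may depend on $T$, $\phi$ and the fixed exponents, and in pathwise statements on $\omega$.

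The kernel of $S_t$ is $P_t(x-y)$, where
$$
P_t(x)=2\pi e^{-t}\sum_{\ell\in\mathbb Z}g_t(x+2\pi\ell),\qquad g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}.
$$
For $|x|\le\pi$ and $0<t\le T$, comparison with the term $\ell=0$ gives $P_t(x)\asymp t^{-1/2}e^{-x^2/4t}$. For $0\le\delta\le2$, the symbol of $S_t$ gives
$$
\|S_t\|_{L^2\to H^\delta}\lesssim t^{-\delta/2},\qquad \|S_t-1\|_{H^{a+\delta}\to H^a}\le t^{\delta/2}. \tag{6}
$$

## 2. The moment bound

**Proposition 1.** *For $1\le k\le m$, $p\ge2$ and $0\le r<t\le T$,*
$$
\mathbb E\|X^k_{t,r}\|^p\lesssim h^{k\kappa p-1}.
$$

The proof uses two facts about the heat kernel.

**Lemma 2.** *For $a,b>0$ and $n\in\mathbb Z$, with $\rho=ab/(a+b)$,*
$$
\Big|\int_{\mathbb T}P_b(x-z)\,e^{inz}\,P_a(z-y)\,dz\Big|\le e^{-\rho n^2}P_{a+b}(x-y).
$$

*Proof.* Completing the square gives $g_b(x-z)g_a(z-y)=g_{a+b}(x-y)\,g_\rho(z-c)$, where $c=(ax+by)/(a+b)$. Hence
$$
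\Big|\int_{\mathbb R}g_b(x-z)e^{inz}g_a(z-y)\,dz\Big|=e^{-\rho n^2}g_{a+b}(x-y).
$$
Replace $x$ by $x+2\pi\ell$, sum over $\ell$, and multiply by $2\pi e^{-a-b}$. ∎

**Lemma 3.** *If an operator $K$ has kernel $Z(x,y)P_h(x-y)$, then for $p\ge2$,*
$$
\|K\|^p\le\|P_h\|_\infty^2\iint_{\mathbb T^2}|Z|^p .
$$

*Proof.* Let $f,\psi$ be unit vectors of $L^2$, and put $w(x,y)=P_h(x-y)|\psi(x)||f(y)|$. Then $\iint w\le1$, because $S_h$ is a contraction. Also $\|w\|_{L^2(\mathbb T^2)}\le\|P_h\|_\infty$. By the Jensen and Cauchy–Schwarz inequalities,
$$
|\langle Kf,\psi\rangle|^{p/2}\le\Big(\iint|Z|\,w\Big)^{p/2}\le\iint|Z|^{p/2}w\le\|P_h\|_\infty\Big(\iint|Z|^p\Big)^{1/2}.\qquad∎
$$

*Proof of Proposition 1.*

**Step 1: scalar integrals.** Let $\Delta=\{r<t_1<\dots<t_k<t\}$. For deterministic $F\in L^2(\mathbb Z^k\times\Delta)$, put
$$
J(F)=\sum_{\mathbf n\in\mathbb Z^k}\int_\Delta F_{\mathbf n}(\mathbf t)\,dB_{n_1}(t_1)\cdots dB_{n_k}(t_k).
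$$
Then
$$
\|J(F)\|_{L^p(\Omega)}^2\lesssim h^{k(2\beta-1)}\sum_{\mathbf n}\int_\Delta|F_{\mathbf n}|^2. \tag{7}
$$
For $\beta=\frac12$, this follows by applying the Burkholder–Davis–Gundy and Minkowski inequalities $k$ times. For $\beta>\frac12$ we have $k=1$, and $J(F)$ is Gaussian with
$$
\mathbb E|J(F)|^2=\beta(2\beta-1)\sum_n\int_r^t\!\!\int_r^tF_n(a)\overline{F_n(b)}\,|a-b|^{2\beta-2}\,da\,db .
$$
Here (7) follows from $2|F_n(a)F_n(b)|\le|F_n(a)|^2+|F_n(b)|^2$.

**Step 2: the kernel.** Put $t_0=r$, $t_{k+1}=t$ and $\tau_j=t_{j+1}-t_j$. Put also $z_0=y$ and $z_{k+1}=x$. Writing out (2), the kernel of $X^k_{t,r}$ at $(x,y)$ is $J(F^{x,y})$, where
$$
F^{x,y}_{\mathbf n}=\phi_{n_1}\cdots\phi_{n_k}G_{\mathbf n},\qquad
G_{\mathbf n}=\int_{\mathbb T^k}\prod_{j=0}^kP_{\tau_j}(z_{j+1}-z_j)\prod_{j=1}^ke^{in_jz_j}\,dz_1\cdots dz_k .
$$
We claim that
$$
h^{k(2\beta-1)}\sum_{\mathbf n}\int_\Delta|F^{x,y}_{\mathbf n}|^2\lesssim h^{2k\kappa}P_h(x-y)^2. \tag{8}
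$$
We will use Dirichlet's integral: if every $a_j>-1$, then $\int_\Delta\prod_{j=0}^k\tau_j^{a_j}=c\,h^{k+\sum_j a_j}$ with $c<\infty$.

*Cases (Y) and (R).* Fix $j\in\{1,\dots,k\}$. Integrate first in $z_j$ using Lemma 2, and bound the other exponentials by $1$. The semigroup property gives
$$
|G_{\mathbf n}|\le e^{-\rho_jn_j^2}P_h(x-y),\qquad \rho_j^{-1}=\tau_{j-1}^{-1}+\tau_j^{-1}.
$$
Take the geometric mean of these $k$ bounds. Since $-1<\sigma\le0$, we have $e^{-2\rho_jn^2/k}\lesssim\rho_j^\sigma\langle n\rangle^{2\sigma}$ and $\rho_j^\sigma\le\tau_{j-1}^\sigma+\tau_j^\sigma$. Therefore
$$
\sum_{\mathbf n}|F^{x,y}_{\mathbf n}|^2\le P_h(x-y)^2\prod_{j=1}^k\sum_n|\phi_n|^2e^{-2\rho_jn^2/k}\lesssim P_h(x-y)^2\prod_{j=1}^k(\tau_{j-1}^\sigma+\tau_j^\sigma).
$$
Expand the last product. In case (R), each $\tau_j$ occurs with exponent at least $2\sigma>-1$. In case (Y) we have $k=1$, so the exponent is at least $\sigma>-1$. The product thus integrates over $\Delta$ to $c\,h^{k(1+\sigma)}$. This proves (8).

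*Case (W).* The two-sided bound on $P_\tau$ gives $P_\tau^2\asymp\tau^{-1/2}P_{\tau/2}$. By Parseval's identity on $\mathbb T^k$,
$$
\sum_{\mathbf n}|G_{\mathbf n}|^2=\int_{\mathbb T^k}\prod_{j=0}^kP_{\tau_j}(z_{j+1}-z_j)^2\,dz\lesssim P_{h/2}(x-y)\prod_{j=0}^k\tau_j^{-1/2}\lesssim P_h(x-y)^2\,h^{1/2}\prod_{j=0}^k\tau_j^{-1/2}.
$$
The right side integrates over $\Delta$ to $c\,h^{k/2}P_h(x-y)^2$. This proves (8).

**Step 3: the operator norm.** By (7) and (8), the kernel is a well-defined element of $L^2(\Omega\times\mathbb T^2)$. Moreover $Z(x,y)=J(F^{x,y})/P_h(x-y)$ satisfies $\mathbb E|Z(x,y)|^p\lesssim h^{k\kappa p}$, uniformly in $(x,y)$. Take expectations in Lemma 3 and use $\|P_h\|_\infty^2\lesssim h^{-1}$. ∎

## 3. Pathwise bounds: proof of (a)

For fixed $r\le v\le t$, relation (4) holds almost surely. To see this, split $\Delta$ according to the number $j$ of times $t_i$ that lie below $v$. On each piece the integrand factors, by the semigroup property. The integral over $[r,v]$ is measurable at time $v$, so it comes out of the Itô integrals over $[v,t]$. For $k=1$, and so in case (Y), only additivity of the integral is used.

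We may therefore assume that (4) holds simultaneously for all dyadic rational times. Until the extension in Step 3, all times are dyadic rationals. Choose $\delta>s$ such that $\eta:=\gamma+\delta/2<\kappa$.

**Step 1: chaining.** Let $I$ range over the intervals obtained by repeatedly bisecting $[0,T]$, and write $X^k_{[a,b]}=X^k_{b,a}$. For $p>2/(\kappa-\eta)$ and $1\le k\le m$, Proposition 1 gives
$$
\mathbb E\sum_I\big(|I|^{-k\eta}\|X^k_I\|\big)^p\lesssim\sum_{n\ge0}2^{2n-nk(\kappa-\eta)p}<\infty .
$$
So almost surely there is $N<\infty$ with $\|X^k_I\|\le(N|I|^\eta)^k$ for all $I$ and all $0\le k\le m$.

Split $[r,t]$ into consecutive intervals $I_1,\dots,I_L$ of this kind, with at most two of each length. By (4),
$$
\|X^k_{t,r}\|\le\sum_{k_1+\dots+k_L=k}\ \prod_{i=1}^L(N|I_i|^\eta)^{k_i}\le\Big(N\sum_{i=1}^L|I_i|^\eta\Big)^k\lesssim h^{k\eta}. \tag{9}
$$

**Step 2: smoothing.** Let $k\ge1$. Put $a_j=t-2^{-j}h$ and $Y_j=S_{t-a_j}X^k_{a_j,r}$. Then $Y_0=0$, and $Y_j\to X^k_{t,r}$ in $\mathcal L(L^2)$ by (4) and (9). Relation (4) also gives
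$$
Y_{j+1}-Y_j=S_{t-a_{j+1}}\sum_{i=1}^kX^i_{a_{j+1},a_j}X^{k-i}_{a_j,r}.
$$
Summing over $j$ and using (6) and (9), we obtain
$$
\|X^k_{t,r}\|_{L^2\to H^\delta}\lesssim\sum_{j\ge0}(2^{-j}h)^{\eta-\delta/2}h^{(k-1)\eta}\lesssim h^{k\gamma}. \tag{10}
$$
Since $0<s<\delta$, the same bound holds in $\mathcal L(H^s)$.

**Step 3: continuity.** Let $r'\le r\le t\le t'$ with $r-r'\le\varepsilon$ and $t'-t\le\varepsilon$. Applying (4) twice gives
$$
X^k_{t',r'}=S_{t'-t}X^k_{t,r}S_{r-r'}+\sum_{\substack{i+j+l=k\\ j<k}}X^i_{t',t}X^j_{t,r}X^l_{r,r'}. \tag{11}
$$
By (10), the sum is $O(\varepsilon^\gamma)$ in $\mathcal L(H^s)$. The first term differs from $X^k_{t,r}$ by
$$
(S_{t'-t}-1)X^k_{t,r}S_{r-r'}+X^k_{t,r}(S_{r-r'}-1),
$$
which is $O(\varepsilon^{(\delta-s)/2}+\varepsilon^{s/2})$ in $\mathcal L(H^s)$ by (6) and (10).

Any two nearby intervals can be compared in this way with their convex hull. So $X^k$ is uniformly continuous in $\mathcal L(H^s)$, and it extends continuously to all real $0\le r\le t\le T$. Relation (4) and the bound in (a) pass to the limit.

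Finally, the extension is a version of (2). Fix real $r'<t'$, and let dyadic $r\downarrow r'$ and $t\uparrow t'$ in (11), which holds almost surely for the original drivers. The sum tends to zero in probability in $\mathcal L(L^2)$, by Proposition 1 with $p$ large. The first term converges strongly on $H^s$ to the extension at $(t',r')$. This proves (a). ∎

## 4. Solving the equation: proof of (b) and (c)

This section is deterministic.

**Lemma 4.** *Let $\mu_{t,r}$, $0\le r\le t\le T$, be operators on a Banach space, with $\mu_{t,t}=1$. Suppose that, for some $A$ and some $\theta>1$,*
$$
\|\mu_{t,r}\|\le A,\qquad\|\mu_{t,v}\mu_{v,r}-\mu_{t,r}\|\le A(t-r)^\theta\qquad(r\le v\le t).
$$
*For a partition $\pi=\{r=t_0<\dots<t_n=t\}$, put $\mu^\pi=\mu_{t_n,t_{n-1}}\cdots\mu_{t_1,t_0}$. Then*
$$
\|\mu^\pi\|\le C,\qquad\|\mu^\pi-\mu_{t,r}\|\le C(t-r)^\theta,\qquad C=C(A,\theta,T).
$$
*As the mesh $|\pi|$ tends to zero, $\mu^\pi$ converges in norm, uniformly in $(t,r)$, to operators $U_{t,r}$ satisfying $U_{t,r}=U_{t,v}U_{v,r}$.*

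*Proof.* If $n\ge2$, some interior point satisfies $t_{i+1}-t_{i-1}\le2h/(n-1)$. Let $M\ge1$ bound all products with fewer than $n$ factors over subintervals of $[r,t]$. Removing $t_i$ changes $\mu^\pi$ by at most $M^2A(2h/(n-1))^\theta$. Removing all interior points in this way gives
$$
\|\mu^\pi-\mu_{t,r}\|\le cM^2h^\theta,\qquad c=2^\theta A\sum_{j\ge1}j^{-\theta}. \tag{12}
$$
Choose $h_0>0$ with $c(A+1)^2h_0^\theta\le1$. By (12) and induction on $n$, we have $\|\mu^\pi\|\le A+1$ whenever $h\le h_0$.

In a general partition, at most $T/h_0$ of the intervals $(t_i,t_{i+1}]$ contain a multiple of $h_0$. The remaining intervals form at most $T/h_0+1$ runs, each of length at most $h_0$. So $M=(A+1)^{2T/h_0+1}$ bounds every product, and (12) always holds with this $M$.

If $\pi'$ refines $\pi$, then refining one interval at a time gives
$$
\|\mu^{\pi'}-\mu^\pi\|\le cM^4T|\pi|^{\theta-1}.
$$
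Any two partitions have a common refinement, so the products converge uniformly. Using partitions that contain $v$ gives $U_{t,r}=U_{t,v}U_{v,r}$. ∎

We apply the lemma on $H^s$ to $\mu_{t,r}=\sum_{k=0}^mX^k_{t,r}$. Its hypotheses hold with $\theta=(m+1)\gamma>1$, because part (a) gives
$$
\mu_{t,v}\mu_{v,r}-\mu_{t,r}=\sum_{\substack{1\le i,j\le m\\ i+j>m}}X^i_{t,v}X^j_{v,r}=O\big(h^{(m+1)\gamma}\big). \tag{13}
$$

**Existence.** Put $u_t=U_{t,0}u_0$. Then
$$
u_t-\mu_{t,r}u_r=(U_{t,r}-\mu_{t,r})u_r=O\big(h^{(m+1)\gamma}\|u_0\|_{H^s}\big).
$$
This is (3), and together with (a) it gives (5). The path $u$ is continuous because it is the uniform limit, over partitions of $[0,T]$, of the continuous paths
$$
t\mapsto\mu_{t,t_i}\mu_{t_i,t_{i-1}}\cdots\mu_{t_1,0}u_0,\qquad t\in[t_i,t_{i+1}].
$$

**Uniqueness.** Let $u$ satisfy (3) with some exponent $\theta'>1$. For a partition $\pi$ of $[0,t]$, telescoping and the uniform bound on products give
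$$
\|u_t-\mu^\pi u_0\|_{H^s}\le C\sum_i\|u_{t_{i+1}}-\mu_{t_{i+1},t_i}u_{t_i}\|_{H^s}\lesssim|\pi|^{\theta'-1}.
$$
Hence $u_t=U_{t,0}u_0$. This proves (b).

**Dependence on the drivers.** Let $X$ and $\tilde X$ both satisfy (a) with constant $R$. Suppose that $\|X^k_{t,r}-\tilde X^k_{t,r}\|_{\mathcal L(H^s)}\le\varepsilon h^{k\gamma}$ for $1\le k\le m$. By (13), the operators
$$
\begin{pmatrix}\mu_{t,r}&\varepsilon^{-1}(\mu_{t,r}-\tilde\mu_{t,r})\\0&\tilde\mu_{t,r}\end{pmatrix}\quad\text{on }H^s\oplus H^s
$$
satisfy the hypotheses of Lemma 4, with $A$ independent of $\varepsilon$. The upper right entry of their product along $\pi$ is $\varepsilon^{-1}(\mu^\pi-\tilde\mu^\pi)$. Therefore $\|U_{t,r}-\tilde U_{t,r}\|_{\mathcal L(H^s)}\le C(R,T)\,\varepsilon$. This proves (c) and completes the proof of the theorem. ∎

## 5. Two remarks

Neither remark is used in the proof above.

**In case (W) the pathwise solution is the Itô solution.** For deterministic $u_0$, the classical Itô solution is the sum of its Picard series $\sum_{k\ge0}X^k_{t,0}u_0$. This is an orthogonal series that converges in $L^2(\Omega;L^2)$.

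By the factorisation used to prove (4), $\mu^\pi u_0$ is the same series with restricted integrands: each is restricted to those $(t_1,\dots,t_k)$ having at most $m$ coordinates in each interval of $\pi$. Every tuple of distinct times has this property once $|\pi|$ is small. By the Itô isometry and dominated convergence, $\mu^\pi u_0$ converges in $L^2(\Omega;L^2)$ to the Itô solution at time $t$. That solution therefore equals $U_{t,0}u_0$ almost surely.

**The threshold $-\frac12$ in case (R) cannot be lowered for these drivers.** Take $\phi_n=|n|^{1/2}$ when $|n|$ is a power of $2$, and $\phi_n=0$ otherwise. Then $\phi\in\mathrm{HS}(L^2;H^\sigma)$ for every $\sigma<-\frac12$. But the integrand of the double Itô integral $\langle X^2_{1,0}e_0,e_0\rangle$ has squared norm
$$
e^{-2}\sum_n|\phi_n\phi_{-n}|^2\int_{0<t_1<t_2<1}e^{-2n^2(t_2-t_1)}\,dt_1\,dt_2\asymp\sum_{n\ne0}\frac{|\phi_n|^4}{n^2}=\infty .
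$$
So the threshold in [15] is the right one on the Hilbert–Schmidt scale, even though white noise itself can be treated.

## References

1. T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *The Green's function of the parabolic Anderson model and the continuum directed polymer*, arXiv:2208.11255.
2. T. Alberts, K. Khanin, J. Quastel, *The continuum directed random polymer*, J. Stat. Phys. 154 (2014).
3. L. Coutin, A. Lejay, *Perturbed linear rough differential equations*, Ann. Math. Blaise Pascal 21 (2014), 103–150.
4. A. M. Davie, *Differential equations driven by rough paths: an approach via discrete approximation*, Appl. Math. Res. Express (2008).
5. Y. Deng, A. Nahmod, H. Yue, *Random tensors, propagation of randomness, and nonlinear dispersive equations*, Invent. Math. 228 (2022).
6. D. Feyel, A. de La Pradelle, G. Mokobodzki, *A non-commutative sewing lemma*, Electron. Commun. Probab. 13 (2008).
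7. P. Friz, M. Hairer, *A Course on Rough Paths*, 2nd ed., Springer, 2020.
8. A. Gerasimovičs, A. Hocquet, T. Nilssen, *Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma*, arXiv:1907.13398.
9. M. Gubinelli, S. Tindel, *Rough evolution equations*, Ann. Probab. 38 (2010), 1–75.
10. M. Hairer, C. Labbé, *Multiplicative stochastic heat equations on the whole space*, J. Eur. Math. Soc. 20 (2018).
11. M. Hairer, É. Pardoux, *A Wong–Zakai theorem for stochastic PDEs*, J. Math. Soc. Japan 67 (2015).
12. C. Kaneshiro, *A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue*, arXiv:2512.02250.
13. L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936).
14. T. Lyons, *Differential equations driven by rough signals*, Rev. Mat. Iberoamericana 14 (1998).
15. Y. Shao, J. Li, T. Oh, *A remark on pathwise well-posedness of the 1-d stochastic heat equation*, arXiv:2607.09033.
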